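\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\kk}{\Bbbk}
\newcommand{\K}{\mathsf{K}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Hev}{H^{\mathrm{even}}}

\title{GW/PT correspondences by gluing absolute invariants}
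\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Oberdieck. They establish the
Gromov-Witten (GW) / Pandharipande-Thomas (PT) correspondence for:
\begin{enumerate}
\item[(i)] Fano complete intersection threefolds, with descendents of
arbitrary cohomology classes;
\item[(ii)] the reduced theory of a K3 surface times a curve, relative to
fibers, in classes which are primitive on the K3 surface.
\end{enumerate}
The main tool is a formula for the invariants of a smoothing in terms of the
\emph{absolute} invariants of its two components and of a $\p^1$-bundle.
It carries the correspondence through a degeneration even when no relative
correspondence is known for the pieces. In particular, (i) follows directly
from the toric case.
\end{abstract}

\section{Introduction}

\subsection{Overview}
Stable maps and stable pairs are expected to give equivalent counts of curves
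on a threefold \cite{MNOP,PP2}. Pandharipande and Pixton proved the descendent
form of this equivalence for toric threefolds \cite{PP2}, and then for even
classes on Fano and Calabi-Yau complete intersections \cite{PP3}.
Oberdieck \cite{O} treated two cases in which cohomology is lost under
degeneration: odd classes on Fano complete intersections, and
$\mathrm{K3}\times\mathrm{Curve}$. For this he built a theory of marked
relative stable pairs and combined it with the relative correspondences of
\cite{PP3}. Here we prove both of his theorems without that theory. The only
cases of the correspondence that we assume are contained in \cite{PP2}.

\subsection{GW/PT correspondence}
Let $X$ be a smooth projective threefold. On the moduli space of stable pairs,
with universal sheaf $\BF$, the symbol $\tau_k(\gamma)$ denotes
$\pi_*(\gamma\cdot\ch_{k+2}(\BF))$. On the moduli space of stable maps it
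denotes $\psi^k\mathrm{ev}^*(\gamma)$. Domain curves may be disconnected, but
no connected component is contracted. For a partition
$\alpha=(\alpha_1,\dots,\alpha_\ell)$ put
\[
\tau_\alpha(\gamma)=\tau_{\alpha_1-1}\cdots\tau_{\alpha_\ell-1}(\Delta_*\gamma),
\]
where $\Delta:X\to X^\ell$ is the small diagonal and the right side is expanded
by the K\"unneth formula. The matrix
$\K_{\alpha,\hat\alpha}\in\BQ[i,c_1,c_2,c_3]((z))$, which is
$\widetilde{\K}_{\alpha,\hat\alpha}$ of \cite{PP2} at $u=-iz$, defines a
transformation
\begin{equation}\label{bar}
\overline{\tau_{\alpha_1-1}(\gamma_1)\cdots\tau_{\alpha_n-1}(\gamma_n)}
=\sum_{\mathcal P}\pm\prod_{T\in\mathcal P}\sum_{\hat\alpha}
\tau_{\hat\alpha}\Big(\K_{\alpha_T,\hat\alpha}\prod_{i\in T}\gamma_i\Big).
\end{equation}
Here $\mathcal P$ runs over the set partitions of $\{1,\dots,n\}$, we set
$c_i=c_i(T_X)$, and the sign comes from reordering odd classes. The sums are
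finite. With $d_\beta=\int_\beta c_1(T_X)$, the partition functions of an
insertion $a$ are
\[
Z^X_{\PT,\beta}(a)=p^{-d_\beta/2}\sum_n(-p)^n\langle a\rangle^{\PT}_{n,\beta},
\qquad
Z^X_{\GW,\beta}(a)=(-z)^{d_\beta}\sum_g(-1)^{g-1}z^{2g-2}
\langle\,\overline a\,\rangle^{\GW}_{g,\beta}.
\]
Note that \emph{the bar is included in $Z_{\GW}$}. We embed
$\kk=\BC(p^{1/2})$ in $\BC((p^{1/2}))$, and in $\BC((z))$ by
$p^{1/2}=e^{z/2}$.\footnote{This is the normalization of \cite{PP2}. The one in
\cite{O} differs by a common factor $i^{d_\beta}$ and the choice of square
root.}

\begin{defn}
A quantity defined in both theories \emph{matches} if its two values are the
expansions of a single element of $\kk$.
\end{defn}

The GW/PT correspondence for $X$, including rationality, is the assertion that
every $Z^X_\beta(a)$ matches.

\subsection{Fano complete intersections}
\begin{thm}[{\cite[Theorem 1.1]{O}}]\label{thm:Fano}
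Let $X\subset\p^n$ be a smooth Fano complete intersection threefold. Then
$Z^X_\beta(\tau_{k_1}(\gamma_1)\cdots\tau_{k_r}(\gamma_r))$ matches for all
$\beta$, all $k_i\ge0$ and all $\gamma_i\in H^*(X)$.
\end{thm}

\subsection{$\mathrm{K3}\times\mathrm{Curve}$}\label{sec:introK3}
A boundary condition along a surface $D$ is a weighted partition
$\lambda=((\lambda_i,\delta_i))_i$ with $\delta_i\in H^*(D)$. For stable maps it
prescribes ordered tangency conditions, and $Z_{\GW}$ acquires the factor
$(-z)^{\ell(\lambda)-|\lambda|}$. For stable pairs it stands for the Nakajima
class $\prod_i\lambda_i^{-1}\mathfrak q_{\lambda_i}(\delta_i)1$ on the Hilbert
scheme $D^{[|\lambda|]}$.

Let $S$ be a projective K3 surface. Let $C$ be a smooth projective curve with
point class $\omega$ and distinct points $y_1,\dots,y_N$, and put
$S_y=\bigsqcup_iS\times\{y_i\}$. An insertion is \emph{stationary} if it is a
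polynomial in the $\tau_k(\gamma\omega)$ with $\gamma\in H^*(S)$.

\begin{thm}[{\cite[Theorems 1.2 and 8.1]{O}}]\label{thm:K3}
Let $\beta\in H_2(S,\BZ)$ be primitive and effective. For all $d\geq 0$, all
stationary $a$ and all boundary conditions of size $d$, the reduced partition
function
\[ Z^{(S\times C,S_y),\red}_{(\beta,d)}(\lambda^1,\dots,\lambda^N\,|\,a) \]
matches.
\end{thm}

The consequences for imprimitive classes in \cite[Section 10]{O}, such as the
case of divisibility $2$, come from combining Theorem~\ref{thm:K3} with multiple
cover formulas. That deduction is unchanged.

\subsection{Gluing}
Call a smooth projective threefold $X$ \emph{good} if $Z^X_\beta(a)$ matches for
all $\beta$ and all products $a$ of insertions $\tau_\alpha(\gamma)$ with
$\gamma$ even. Odd classes enter this condition through the diagonals.

A \emph{simple degeneration} $X\rightsquigarrow X_1\cup_DX_2$ is a flat
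projective family over a smooth curve, with smooth total space $W$ and general
fiber $X$, whose special fiber is the transverse union of smooth varieties
$X_1,X_2$ along $D$. We allow $X_i$ and $D$ to be disconnected.

\begin{thm}\label{thm:glue}
Let $X\rightsquigarrow X_1\cup_DX_2$ be a simple degeneration of threefolds.
Assume that $D$ has no odd cohomology and that $H^2(W)\to H^2(X)$ is surjective.
If $X_1$, $X_2$ and $\p(N_{D/X_1}\oplus\CO)$ are good, then $X$ is good.
\end{thm}

Only absolute threefolds occur in this statement, and on an absolute threefold
a diagonal is just a sum of ordinary insertions. This is why we need no marked
stable pairs, no splitting formula for relative diagonals, no rubber calculus,
and no capped or bi-relative residue theories. We also do not use the even case
of Theorem~\ref{thm:Fano} from \cite{PP3}, which is reproved along the way.

\subsection{Earlier work}
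The use of monodromy to trade vanishing classes for diagonals is due to
Arg\"uz, Bousseau, Pandharipande and Zvonkine \cite{ABPZ}, and was applied to
the present problems in \cite{O}. The relative PT classes of
Section~\ref{sec:rel} are the higher descendents defined in the appendix of
\cite{O}. Inverting the matrix of a cap is a standard technique
\cite{OkP,MP,PP1}, and the first degeneration in Section~\ref{sec:Fanoproof} is
that of \cite{MP}. Theorem~\ref{thm:glue} has the shape of the double point
relation of \cite{LP}. Its closest relative is the transport of Virasoro
constraints in \cite{OAI}, which also replaces a gluing by caps in order to use
only absolute theories. The degeneration of K3 surfaces in
Section~\ref{sec:K3} comes from \cite{MPT}, and is also the one used in
\cite{O}.

Among more recent results, \cite{Par} and \cite{MR} prove correspondences for
primary insertions, and \cite{AJ} proves rationality of PT descendent series in
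superpositive classes. None of them is used here.

\subsection{Contents}
Section~\ref{sec:diag} puts the degeneration formulas of the two theories into
a common form. Theorem~\ref{thm:glue} is proved in Section~\ref{sec:glue},
Theorem~\ref{thm:Fano} in Section~\ref{sec:Fano}, and Theorem~\ref{thm:K3} in
Section~\ref{sec:K3}.

\subsection{Convention}
Cohomology has complex coefficients, and degrees of even classes are complex
degrees. Curve classes are taken modulo torsion; our examples have none.
A formula for $Z$ without a subscript holds in each theory separately.
The \emph{error} of a quantity is the class of its pair of values in the
$\kk$-vector space
\[ \CE=\big(\BC((p^{1/2}))\oplus\BC((z))\big)/\kk, \]
where $\kk$ is embedded diagonally. A quantity matches exactly when its error
is zero.

\section{Diagonal insertions}\label{sec:diag}

\subsection{The correspondence on diagonals}
\begin{lemma}\label{lem:bar}
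There are universal elements
$\K_{(\alpha^1,\dots,\alpha^m),\hat\alpha}\in\BQ[i,c_1,c_2,c_3]((z))$, zero for
almost all $\hat\alpha$, such that for every $X$ and all even $\gamma_j$,
\begin{equation}\label{bar2}
\overline{\tau_{\alpha^1}(\gamma_1)\cdots\tau_{\alpha^r}(\gamma_r)}
=\sum_{\mathcal Q}\prod_{J\in\mathcal Q}\sum_{\hat\alpha}
\tau_{\hat\alpha}\Big(\K_{(\alpha^j)_{j\in J},\hat\alpha}\prod_{j\in J}\gamma_j\Big),
\end{equation}
where $\mathcal Q$ runs over the set partitions of $\{1,\dots,r\}$.
\end{lemma}

\begin{proof}
Let $n$ be the total number of parts of the $\alpha^j$. The insertion is the
pushforward of $\gamma_1\otimes\dots\otimes\gamma_r$ from a partial diagonal
$X^r\subset X^n$. A term of \eqref{bar} restricts it to a second partial
diagonal $X^{\mathcal P}\subset X^n$, multiplies by entries of $\K$, and pushes
forward along diagonals.

Form the bipartite graph with vertices $1,\dots,r$ and the blocks of
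$\mathcal P$, and with one edge for each of the $n$ parts. The intersection of
the two partial diagonals has one factor $X$ for each connected component of
the graph. On a component with first Betti number $b$ the excess bundle is
$T_X^{\oplus b}$. By the excess intersection formula this component contributes
a single factor
$\tau_{\hat\alpha}(c_3^b\prod_T\K_{\alpha_T,\hat\alpha_T}\prod_j\gamma_j)$,
where $\hat\alpha$ is the union of its $\hat\alpha_T$. Now collect terms.
\end{proof}

For a commutative algebra $A$, let $\BD(A)$ be the free commutative algebra on
symbols $\tau_\alpha(\gamma)$ which are linear in $\gamma\in A$. Once
$c_1,c_2,c_3\in A$ are chosen, \eqref{bar2} defines a bar operation
$\BD(A)\to\BD(A)((z))$. It has two evident properties:
\begin{enumerate}
\item[(a)] It commutes with algebra homomorphisms that preserve the $c_i$.
\item[(b)] On $\BD(A_1\times A_2)=\BD(A_1)\otimes\BD(A_2)$ it is the tensor
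product of the two bar operations, because $A_1\cdot A_2=0$.
\end{enumerate}
We write $\BD(X)=\BD(\Hev(X))$.

\subsection{Relative invariants}\label{sec:rel}
Let $D\subset X$ be a smooth divisor. We use the usual moduli spaces of relative
stable maps and pairs \cite{Li,LW}, with universal expanded target
$\pi:\mathcal X\to M$. For stable pairs set
\[
\tau_\alpha(\gamma)=\pi_*\Big(\gamma\cdot\prod_i\ch_{\alpha_i+1}(\BF)\Big).
\]
For stable maps, $\tau_\alpha(\gamma)$ takes $\ell(\alpha)$ markings, as in
\cite[Section 1.2]{PP3}. These land in the smooth locus of $\pi$. We pull back
the class of the small diagonal in the fiber power of that locus, and multiply
by $\gamma\cdot\prod_i\psi_i^{\alpha_i-1}$. For $D=\varnothing$ both definitions
agree with the earlier one. The bar in $Z_{\GW}$ is now formed with
$c_i=c_i(T_X(-\log D))$.

Let
\[
\Fock=\bigoplus_{e\ge0}\Fock_e,\qquad \Fock_e=H^*(D^{[e]}),\qquad
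\langle x,x'\rangle=(-1)^e\int_{D^{[e]}}xx'\quad\text{on }\Fock_e,
\]
with different summands orthogonal. By \cite{Nak}, $\Fock_e$ is the space of
boundary conditions of size $e$ in both theories. Hence for $a\in\BD(X)$ the
partition functions with all boundary conditions form, by Poincar\'e duality, a
vector $Z^{(X,D)}_\beta(a)$ in $\Fock_{\beta\cdot D}$ with Laurent series
coefficients.

\subsection{Degeneration formula}
\begin{prop}\label{prop:deg}
Consider a simple degeneration with total space $W$. Let $a\in\BD(W)$, and let
$\sum a'\otimes a''$ be its image under the homomorphism
\[
\tau_\alpha(\gamma)\mapsto
\tau_\alpha(\gamma|_{X_1})\otimes1+1\otimes\tau_\alpha(\gamma|_{X_2}).
\]
Then for every $\beta\in H_2(W)$,
\[
\sum_{\beta'\mapsto\beta}Z^X_{\beta'}(a|_X)
=\sum_{\beta_1+\beta_2\mapsto\beta}\ \sum
\big\langle Z^{(X_1,D)}_{\beta_1}(a'),\,Z^{(X_2,D)}_{\beta_2}(a'')\big\rangle .
\]
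\end{prop}

\begin{proof}
We use the splitting of the virtual classes proved in \cite{Li,LW}. In our
normalization the gluing factors of both theories are those of
$\langle\ ,\ \rangle$; see \cite[Section 1.2]{PP2}. So it suffices to restrict
the integrands to a glued target $\mathcal X_1\cup\mathcal X_2$. The definitions
of Section~\ref{sec:rel} make sense over the whole family of expansions of $W$.

For stable pairs, $\BF$ is perfect and restricts to the universal sheaf on each
$\mathcal X_i$. Integration along the fibers of the flat proper map $\pi$
commutes with base change and is additive over $\mathcal X_1$ and
$\mathcal X_2$. So $\tau_\alpha(\gamma)$ restricts as stated.

For stable maps, a diagonal class vanishes if its markings lie on different
sides. Otherwise it is the diagonal class of the side that carries them.
So $\tau_\alpha(\gamma)$ again restricts as stated. Finally,
$c_i(T_W(-\log(X_1+X_2)))$ restricts to $c_i(T_X)$ on $X$ and to
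$c_i(T_{X_j}(-\log D))$ on $X_j$. By (a) and (b), the bar commutes with both
restrictions.
\end{proof}

\section{Gluing absolute invariants}\label{sec:glue}

\subsection{The cap}
Let $P=\p(N\oplus\CO)\to D$ with $N=N_{D/X_1}$. Let $f$ be the fiber class, and
let $D_0,D_\infty$ be the sections with normal bundles $N^{-1}$ and $N$.
If $a$ is a polynomial in symbols $\tau_k(\delta)$ with $\delta\in H^*(D)$, write
$a[D_0]$ for the insertion obtained by pushing every $\delta$ forward from
$D_0$. We use the same notation for any other copy of $D$.

\begin{lemma}[{cf.\ \cite[Proposition 6]{PP1}}]\label{lem:cap}
Suppose $D$ has no odd cohomology. For each $e\ge0$ there are polynomials $a_i$
such that the vectors $Z^{(P,D_\infty)}_{\PT,ef}(a_i[D_0])$ form a basis of
$\Fock_e((p))$, and so do the vectors $Z^{(P,D_0)}_{\PT,ef}(a_i[D_\infty])$.
\end{lemma}

\begin{proof}
The least Euler characteristic in class $ef$ is $n=e$. These pairs are pulled
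back from subschemes of $D$, so the moduli space is $D^{[e]}$, which is smooth
of the expected dimension. On it $\tau_k(\delta)[D_0]$ is the class
$\pi_*(\delta\cdot\ch_{k+2}(\CO_{\mathcal Z}))$, where $\mathcal Z$ is the
universal subscheme. These classes generate the ring $H^*(D^{[e]})$ by
\cite{LQW}. (If $D$ is disconnected, those of degree zero separate the
components of $D^{[e]}$.) Choose the $a_i$ so that their classes form a basis.
Up to sign, these classes are the constant terms in $p$ of both families of
vectors.
\end{proof}

The analogous statement for stable maps will follow by counting dimensions.

\subsection{Proof of Theorem~\ref{thm:glue}}\label{sec:glueproof}
By hard Lefschetz, $H^2(X)$ generates $\Hev(X)$. So every even class on $X$
extends to $W$, and $H_2(X)\to H_2(W)$ is injective. Fix partitions
$\alpha^1,\dots,\alpha^r$ and classes $\gamma_j\in\Hev(W)$. Put
\begin{equation}\label{Theta}
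\Theta=\prod_{j=1}^r\big(1+s_j\tau_{\alpha^j}(\gamma_j)\big),\qquad s_j^2=0.
\end{equation}
In Proposition~\ref{prop:deg} this insertion splits as $\Theta\otimes\Theta$.

The threefolds $X,X_1,X_2$ and $P$ all map to $W$, the last one through $D$.
We pull $\Theta$ back to them, and weight each curve class by a monomial
$Q^\beta$ recording its image in $H_2(W)$. Let $\Lambda$ be the algebra generated
by the $s_j$ and the $Q^\beta$ with $\beta$ effective, where we set $Q^\beta=0$
if the degree of $\beta$ under a relative polarization exceeds a fixed bound.
It is a local Artin ring, with nilpotent maximal ideal $\Fm$.

Let the index $i$ run through the polynomials of Lemma~\ref{lem:cap} for all
$e$, and let $e_i$ be the corresponding value of $e$. Define
\begin{gather*}
x_1=\sum_\beta Q^\beta Z^{(X_1,D)}_\beta(\Theta),\qquad
x_2=\sum_\beta Q^\beta Z^{(X_2,D)}_\beta(\Theta),\\
l_i=\sum_{\beta\cdot D_0=e_i}Q^\beta Z^{(P,D_\infty)}_\beta(\Theta\,a_i[D_0]),
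\qquad
r_i=\sum_{\beta\cdot D_\infty=e_i}Q^\beta Z^{(P,D_0)}_\beta(\Theta\,a_i[D_\infty]).
\end{gather*}
All sums are finite. The vectors $l_i$ and $r_i$ have components only in those
$\Fock_e$ for which $|e-e_i|$ is at most a constant independent of $i$.

\medskip\noindent\textbf{Step 1.}
Apply Proposition~\ref{prop:deg} to the three degenerations to the normal cone
\[
X_1\rightsquigarrow X_1\cup P,\qquad X_2\rightsquigarrow P\cup X_2,\qquad
P\rightsquigarrow P\cup P.
\]
In each, the copies of $D$ that carry insertions specialize to the sections
which are not glued. We obtain
\begin{align*}
\langle x_1,r_j\rangle&=\sum_{\beta\cdot D=e_j}Q^\beta Z^{X_1}_\beta(\Theta\,a_j[D]),
\qquad
\langle l_i,x_2\rangle=\sum_{\beta\cdot D=e_i}Q^\beta Z^{X_2}_\beta(\Theta\,a_i[D]),\\
G_{ij}:=\langle l_i,r_j\rangle
&=\sum_{\beta\cdot D_0=e_i,\ \beta\cdot D_\infty=e_j}
Q^\beta Z^{P}_\beta(\Theta\,a_i[D_0]\,a_j[D_\infty]).
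\end{align*}
Since $X_1$, $X_2$ and $P$ are good, all three expressions match.

\medskip\noindent\textbf{Step 2.}
Modulo $\Fm$ only fiber classes of $P$ contribute. So $G$ is block diagonal
modulo $\Fm$, with one block of size $\dim\Fock_e$ for each $e$. On the PT side
these blocks are invertible by Lemma~\ref{lem:cap}. They match, so they are
invertible over $\kk$, and hence on the GW side. In either theory the $l_i$
therefore reduce to a basis of $\Fock$ modulo $\Fm$. As $\Fm$ is nilpotent, they
form a basis of $\Fock\otimes\Lambda$, with Laurent series coefficients.

Every row and column of $G$ has finitely many nonzero entries. Thus $G$ has an
inverse, given by a finite geometric series, and $G^{-1}$ matches.

\medskip\noindent\textbf{Step 3.}
In each theory we have
\begin{equation}\label{glue}
\langle x_1,x_2\rangle
=\sum_{i,j}\langle x_1,r_j\rangle\,(G^{-1})_{ji}\,\langle l_i,x_2\rangle .
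\end{equation}
Indeed, both sides are linear in $x_1$, and they agree when $x_1$ is one of the
basis vectors $l_k$. The right side is a finite sum of matching terms. By
Proposition~\ref{prop:deg} the left side is $\sum_\beta Q^\beta Z^X_\beta(\Theta)$.
Take the coefficient of $s_1\cdots s_rQ^\beta$. The degree bound was arbitrary,
so $X$ is good. \qed

\subsection{Rational double loci}
The starting point for applications is the following theorem.

\begin{thm}[{\cite[Theorem 7]{PP2}, with rationality from \cite{PP1}}]\label{thm:toric}
If $X$ is a smooth projective toric threefold, then every $Z^X_\beta(a)$
matches.
\end{thm}

So every threefold that is deformation equivalent to a toric one is good.
A rational surface is $\p^2$ or an iterated blow-up of a Hirzebruch surface.
Moving the centers to torus fixed points deforms it to a toric surface, and its
line bundles deform with it. Hence $\p(L\oplus\CO)$ is good for every line
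bundle $L$ on a rational surface. Disjoint unions of good threefolds are good by
(b).

\begin{cor}\label{cor:glue}
Let $X\rightsquigarrow X_1\cup_DX_2$ be a simple degeneration in which every
component of $D$ is rational and $H^2(X)$ extends to $W$. If $X_1$ and $X_2$ are
good, so is $X$. \qed
\end{cor}

\begin{cor}\label{cor:E}
If $E$ is an elliptic curve, then $E\times\p^1\times\p^1$ is good.
\end{cor}
\begin{proof}
Degenerate $E$ to two copies of $\p^1$ meeting in two points, and apply
Corollary~\ref{cor:glue}.
\end{proof}

\section{Fano complete intersections}\label{sec:Fano}

\subsection{Reduction to diagonal insertions}
\begin{lemma}\label{lem:Sp}
Theorem~\ref{thm:Fano} holds for $X$ if $X$ is good.
\end{lemma}
\begin{proof}
We follow \cite{ABPZ}. The odd cohomology of $X$ is $V=H^3(X)$. The monodromy
group of the family of smooth complete intersections fixes $\Hev(X)$ and is
Zariski dense in $\mathrm{Sp}(V)$ \cite{Beau}. Fix $\beta$, the descendent
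indices and the even insertions. By deformation invariance, the error is then an
$\mathrm{Sp}(V)$-invariant linear map $V^{\otimes m}\to\CE$. By complete
reducibility it is determined by its values on invariant tensors. By
\cite{Weyl}, these are spanned by the permutations of $\Delta_V^{\otimes m/2}$,
where $\Delta_V\in V\otimes V$ is the K\"unneth component of the diagonal; there
are none for odd $m$. Since $\Delta_V$ differs from $\Delta_*1$ by products of
even classes, the error vanishes on these tensors.
\end{proof}

\subsection{Blown-up projective bundles}
Let $C$ be a smooth, possibly empty, curve on a surface $D$, and let $L$ be a
line bundle on $D$. Let $Y(D,C,L)$ be the blow-up of $\p(L\oplus\CO)$ along the
copy of $C$ in the section with normal bundle $L$. Its deformation type depends
on $C$ only through its linear equivalence class.

\begin{lemma}\label{lem:Y}
Let $D$ be a plane, a smooth quadric, a smooth cubic, or a smooth intersection
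of two quadrics, with hyperplane class $H$. Then $Y(D,C,L)$ is good for all $L$
and all smooth $C\in|mH|$.
\end{lemma}

\begin{proof}
We build up $C$ by adding one rational curve at a time. On the quadric, the
cubic and the intersection of two quadrics, $H$ is the sum of two lines, of a
conic and a line, and of two conics respectively. In each case the first summand
$A$ moves in a base point free pencil. Consider the classes
\[ 0,\ A,\ H,\ H+A,\ 2H,\ 2H+A,\ \dots \]
or $0,H,2H,\dots$ on the plane. Each is base point free, with smooth connected
general member if nonzero. Consecutive classes differ by a smooth rational curve
$\ell$. For the class $0$ the threefold is $\p(L\oplus\CO)$, which is good.

Suppose $Y(D,C',L)$ is good, and let $|C'+\ell|$ be the next linear system.
Choose $C'$ transverse to $\ell$, and choose a smooth $C\in|C'+\ell|$ disjoint
from $C'\cap\ell$. Write $\sigma_C,\sigma_{C'},\sigma_\ell$ for their equations.
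The family $\mathcal D=\mathrm{Bl}_{\ell\times0}(D\times\BA^1)$ has special fiber
$D\cup_\ell\Sigma$, where $\Sigma$ is ruled over $\ell$. In the coordinates
$[u:v]=[\sigma_\ell:t]$ of the blow-up, define
\[ \mathcal C=\{\sigma_{C'}u+\sigma_Cv=0\}\subset\mathcal D . \]
Its general fiber is a smooth member of $|C|$. It meets $D$ in $C'$. It meets
$\Sigma$ in a section $\Gamma$, because $\sigma_{C'}$ and $\sigma_C$ have no
common zero on $\ell$. Near a point of $C'\cap\ell$ there are local coordinates
$w_1,w_2,w_3$ on $\mathcal D$ with $t=w_1w_2$ and $\mathcal C=\{w_3=0\}$. So,
after shrinking the base, the construction $Y$ applied to
$(\mathcal D,\mathcal C,L)$ gives a simple degeneration
\[ Y(D,C,L)\rightsquigarrow Y(D,C',L)\cup Y(\Sigma,\Gamma,L). \]

The double locus is a blown-up ruled surface over $\ell$, hence rational.
The group $H^2$ of the general fiber is spanned by $H^2(D)$, a section and the
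exceptional divisor, all of which extend. The pair $(\Sigma,\Gamma)$ is given by
an extension of line bundles on $\ell\cong\p^1$. Scaling the extension class to
zero deforms $Y(\Sigma,\Gamma,L)$ to a toric threefold. By
Corollary~\ref{cor:glue}, $Y(D,C,L)$ is good.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Fano}}\label{sec:Fanoproof}
Let $X$ have degrees $d_1,\dots,d_k\ge2$. The Fano condition is
$\nu:=\sum_i(d_i-1)\le3$. We show that $X$ is good by induction on $\nu$. For
$\nu=0$ we have $X=\p^3$.

For $\nu>0$, deform $X$ so that its equations are general. Replace the last
equation $g$ by $g_1g_2-tg$, with $g_1,g_2$ general of degrees $d_k-1$ and $1$.
The special fiber is a union of complete intersections $X_1,X_2$, which are good
by induction. Their intersection $D$ is a hyperplane section of $X_1$, so it is
one of the surfaces of Lemma~\ref{lem:Y}. The total space has transverse nodes
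along the curve $C=D\cap\{g=0\}$. Blowing up $X_2$ resolves them and gives a
simple degeneration
\[ X\rightsquigarrow X_1\cup_D\mathrm{Bl}_CX_2 . \]
Next, degenerate $X_2$ to the normal cone of $D$ and blow up the strict
transform of $C\times\BA^1$. This gives
\[ \mathrm{Bl}_CX_2\rightsquigarrow X_2\cup_DY(D,C,N_{D/X_2}). \]
In both families $H^2$ of the general fiber is spanned by the hyperplane class
and, in the second, the exceptional divisor. These classes extend. By
Lemma~\ref{lem:Y} and Corollary~\ref{cor:glue}, first $\mathrm{Bl}_CX_2$ and then
$X$ is good. Lemma~\ref{lem:Sp} finishes the proof. \qed

\section{$\mathrm{K3}\times\mathrm{Curve}$}\label{sec:K3}

\subsection{Strategy}
We use the following standard properties of the reduced theories; see
\cite{BL,KT,MPT,OP}, and \cite{Huy} for the Torelli theorem behind (R2).
\begin{enumerate}
\item[(R1)] The reduced class is the virtual class of a one-parameter family of
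K3 surfaces which is transverse to the locus where $\beta$ stays algebraic.
\item[(R2)] Reduced invariants are constant under deformations of $(S,\beta)$.
So we may take $S$ elliptic, with a section $B$ and fiber $F$, and
$\beta=B+hF$. For $h<0$ all invariants vanish. Moreover the invariants are
preserved by the stabilizer of $\beta$ in $O(H^2(S))$, which is the Zariski
closure of the monodromy group of $(S,\beta)$.
\item[(R3)] Under degenerations of the curve $C$, the series
$Z_{(0,d)}+\epsilon Z^{\red}_{(\beta,d)}$ with $\epsilon^2=0$ satisfies the
ordinary degeneration formula.
\end{enumerate}
We also need one known case of the correspondence, for the ordinary virtual
class.
\begin{enumerate}
\item[(R4)] For stationary $a$, the vector
$Z^{(S\times\p^1,S_\infty)}_{(0,d)}(a)$ matches
(\cite[Proposition 26]{PP2}; see also \cite[Section 3.8]{PP3}).
\end{enumerate}

Steps 1--3 prove Theorem~\ref{thm:K3} for the absolute threefold $S\times\p^1$,
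using a $2\times2$ version of \eqref{glue}. Step 4 passes to the cap by hard
Lefschetz. Step 5 passes to all curves.

\subsection{Step 1: Reduction to diagonals and the fiber class}
It will matter in Step 3 that the section $B$ does not appear in the next
lemma.

\begin{lemma}\label{lem:O}
Suppose $Z^{S\times\p^1,\red}_{(\beta,d)}(a)$ matches for all products $a$ of
insertions $\tau_\alpha(\gamma\omega)$ with $\gamma\in\{1,F,\pt\}$. Then it
matches for all stationary $a$.
\end{lemma}

\begin{proof}
Let $U=H^2(S)$, $V=\langle\beta,F\rangle^\perp$ and $b=\beta^2$. The tensors dual
to the intersection forms on $U$ and $V$ are
\[
\Delta_U=\Delta_S-1\otimes\pt-\pt\otimes1,\qquad
\Delta_V=\Delta_U-\beta\otimes F-F\otimes\beta+bF\otimes F.
\]
Fix the descendent indices and the insertions of $1$ and $\pt$. Composing the
error with any $\BC$-linear functional on $\CE$ gives a map
$T:U^{\otimes m}\to\BC$, which is invariant under the stabilizer of $\beta$.
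We must show $T=0$.

Call a tensor \emph{standard} if it is a permutation of
$\beta^{\otimes j}\otimes F^{\otimes k}\otimes\Delta_U^{\otimes n}$. By the
invariant theory of $O(V)$ \cite{Weyl}, it suffices to show that $T$ vanishes on
standard tensors. We use induction on $j$. The case $j=0$ is the hypothesis,
since $\Delta_S\cdot(\omega\otimes\omega)$ is the pushforward of $\omega$ along
the diagonal of $S\times\p^1$.

Put $w=\beta-bF$. For $v\in V$, the operator
$N_v(\xi)=(w\cdot\xi)v-(v\cdot\xi)w$ lies in the Lie algebra of the stabilizer.
It kills $\beta$ and $\Delta_U$, sends $F$ to $v$, and sends $v$ to
$-(v\cdot v)w$. Let $x$ be standard with $j\ge1$, and suppose for notation that
its first slot is $\beta$. Replace that slot by $v$, apply $N_v$ to the whole
tensor, and sum over an orthonormal basis of the $20$-dimensional space $V$.
Invariance gives
\[
-20\,T(x\text{ with }w\text{ in slot }1)
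+\sum_iT(x\text{ with }\Delta_V\text{ in slots }1,i)=0,
\]
where $i$ runs over the $k$ slots containing $F$. Dropping the terms with fewer
than $j$ factors $\beta$, we find
\[ (20+k)\,T(x)+\sum_iT\big((1\,i)\,x\big)=0. \]
Choose $x$ to maximize $|T(x)|$ among the finitely many standard tensors with
$j$ factors $\beta$. Then $(20+k)|T(x)|\le k|T(x)|$, so $T(x)=0$.
\end{proof}

\subsection{Step 2: Degeneration of the K3 surface}
Degenerate $S$ to a union $R_1\cup_ER_2$ of rational elliptic surfaces along a
smooth fiber. The section $B$ breaks into sections $B_1,B_2$ which meet at a
point $o\in E$. We also write $o\in H^2(E)$ for its class. Put
$X_i=R_i\times\p^1$ and $D=E\times\p^1$.

Form $\Theta$ as in \eqref{Theta} from the insertions of Lemma~\ref{lem:O},
letting $F$ and $\pt$ specialize to $R_1\setminus E$. Then \emph{only the
insertions $\tau_\alpha(\omega)$ survive restriction to $D$}. Work over
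$\Lambda=\BQ[Q_1,Q_2,s_j]/(Q_1^M,Q_2^M,s_j^2)$ for an arbitrary $M$, and let
\[
x_i=\sum_{h,d}Q_1^hQ_2^d\,Z^{(X_i,D)}_{(B_i+hF,d)}(\Theta).
\]
This is a vector in $\Fock_1=H^*(D)$. A curve of class $B_i+hF$ consists of $B_i$
and fibers, so the relative point always lies on $o\times\p^1$. Hence
$x_i=o\cdot x_i'$ with $x_i'$ in $H^*(\p^1)$.

\begin{prop}\label{prop:MPT}
$\displaystyle\sum_{h,d}Q_1^hQ_2^d\,Z^{S\times\p^1,\red}_{(B+hF,d)}(\Theta)
=-\int_{\p^1}x_1'x_2'$.
\end{prop}

This is the reduced degeneration formula of \cite{MPT}, proved there with
$\BA^1$ in place of $\p^1$. We derive the version we need from (R1).

\begin{proof}
Let the conic $\Sigma_t\subset\p^2$ degenerate at $t=0$ to two lines meeting at a
point $*$. Over it consider the two-parameter family $\pi:\CS\to\{(t,u)\}$ of
Weierstrass surfaces
\[ y^2=x^3+a_4x+a_3^2+u\,a_6, \]
where $a_i$ is a form of degree $i$ on $\p^2$, the forms $a_3,a_4$ are general,
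and $(t,u)$ is near $0$. For $u=0$ this is our degeneration, with $B=(0,a_3)$.

For $t=0$ the $(-1)$-curves $B_i$ deform uniquely to sections $B_i(u)$, which
meet the double curve $E_u$ in points $o_i(u)$. To first order,
$(u\xi,a_3+u\zeta)$ is a section exactly when $a_6=2a_3\zeta-a_4\xi$. Take $a_6=0$
on the first line. On the second line take $a_6$ of this form, with $\xi(*)\ne0$
and with $\zeta$ chosen so that $a_6(*)=0$. Then $o_1(u)$ and $o_2(u)$ separate to
first order.

A class in $H^2(\CS,\BZ)=H^2(R_1\cup R_2,\BZ)$ gives a section of the line bundle
$R^2\pi_*\CO_{\CS}$, whose zero scheme is the locus where the class comes from a
line bundle. For $\beta$ this section vanishes on $u=0$. Its restriction to $t=0$
has a simple zero, by the previous paragraph. So its zero scheme is the reduced
curve $u=0$. The other classes on a smooth fiber with the same image in
$H_2(\CS)$ differ from $\beta$ by vanishing cycles, that is, by elements of
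$H^1(E,\BZ)\subset H^2(\CS,\BZ)$. They are nowhere algebraic near the origin,
since $H^1(E,\BZ)$ is a lattice in $H^1(E,\CO)=H^2(R_1\cup R_2,\CO)$.

Consider the moduli spaces of \cite{Li,LW} for $\CS\times\p^1$, where $u$ is a
smooth parameter added to the stack of expansions. They are supported on $u=0$,
hence proper over the $t$-disc. For $t\neq0$ their virtual class is the reduced
class, by (R1). For $t=0$ it splits into the two relative virtual classes over
the $u$-disc, intersected with the diagonal of $E_u\times\p^1$. The evaluations
to $E_u$ are $o_1(u)$ and $o_2(u)$, so the diagonal of $E_u$ pulls back to the
divisor $u=0$. What remains is the product of the relative classes of $(X_1,D)$
and $(X_2,D)$, intersected with the diagonal of $\p^1$. The integrands split as
in Proposition~\ref{prop:deg}, and the sign is that of the pairing on $\Fock_1$.
\end{proof}

\subsection{Step 3: The absolute theory of $S\times\p^1$}
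Let $P=D\times\p^1$, with fiber class $f$ over $D$. For $\eta\in\Hev(D)$ define
\[
l(\eta)=\sum_{h,d}Q_1^hQ_2^d\,
Z^{(P,D_\infty)}_{f+h[E]+d[\p^1]}\big(\Theta\,\tau_0(\eta)[D_0]\big).
\]
This vector lies in $\Hev(D)=H^*(\p^1)\oplus oH^*(\p^1)$. By symmetry, the
opposite cap $(P,D_0)$ gives the same vector. The next lemma is a simple instance
of the elliptic vanishing argument of \cite{OkP}.

\begin{lemma}\label{lem:transl}
For $\eta\in H^*(\p^1)$, the vectors $l(\eta)$ and $l(o\eta)-o\,l(\eta)$ lie in
$H^*(\p^1)$.
\end{lemma}

\begin{proof}
We must show, for $\eta'\in H^*(\p^1)$, that
\[
\langle l(\eta),\eta'\rangle=0,\qquad
\langle l(o\eta),\eta'\rangle=\langle l(\eta),o\eta'\rangle .
\]
In each integral that occurs, the argument of $l$ is pulled back from a single
point. For pairs this is the variable point of $D_0$. For maps it is a marking
in the one factor of \eqref{bar2} that contains it. Let $\mathcal M$ be the
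moduli space including this point. Let $e_0,e_\infty:\mathcal M\to E$ be the
$E$-coordinates of this point and of the relative point.

The group $E$ acts on $\mathcal M$ by translation, and $e_0,e_\infty$ are
equivariant. So $\mathcal M=\mathcal M_0\times E$, where $\mathcal M_0$ is a fiber
of $e_\infty$. Since $\Theta$ involves only $\tau_\alpha(\omega)$, the virtual
class and all insertions other than $e_0^*o$ and $e_\infty^*o$ are pulled back
from $\mathcal M_0$. Each of these two classes has degree one on the fibers $E$.
So the integral is zero if neither is inserted, and inserting either one gives
the same integral over $\mathcal M_0$.
\end{proof}

Let $\eta_1=1$ and $\eta_2=\omega$. By Lemma~\ref{lem:transl},
\[
\langle x_i,l(\eta_j)\rangle=-\int_{\p^1}x_i'\,l(\eta_j),\qquad
G_{jk}:=\langle l(\eta_j),l(o\eta_k)\rangle=-\int_{\p^1}l(\eta_j)\,l(\eta_k).
\]
As in Step 1 of Section~\ref{sec:glueproof}, the left sides are absolute
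partition functions of $R_i\times\p^1$ and of $E\times\p^1\times\p^1$, with
insertions from $\BD$. These threefolds are good, the first because $R_i$ is
rational and the second by Corollary~\ref{cor:E}. So the left sides match.

On the PT side $l(\eta)\equiv-\eta+O(p)$ modulo the maximal ideal of $\Lambda$, as
in Lemma~\ref{lem:cap}. Hence $G$ is invertible, and $l(\eta_1),l(\eta_2)$ is a
basis of $H^*(\p^1)\otimes\Lambda$ in both theories. Therefore
\[
-\int_{\p^1}x_1'x_2'
=\sum_{j,k}\langle x_1,l(\eta_j)\rangle\,(G^{-1})_{jk}\,\langle l(\eta_k),x_2\rangle
\]
matches. With Proposition~\ref{prop:MPT} and Lemma~\ref{lem:O} this proves:

\begin{prop}\label{prop:abs}
$Z^{S\times\p^1,\red}_{(\beta,d)}(a)$ matches for all stationary $a$. \qed
\end{prop}

\subsection{Step 4: The cap $(S\times\p^1,S_\infty)$}
Fix $d$ and write $\Fock^k=H^{2k}(S^{[d]})$. For stationary $a$ let
\[
v_0(a)=Z^{(S\times\p^1,S_\infty)}_{(0,d)}(a),\qquad
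v_1(a)=Z^{(S\times\p^1,S_\infty),\red}_{(\beta,d)}(a).
\]
Give $\tau_k(\gamma\omega)$ the degree $k+\deg\gamma$. Since $\omega^2=0$, the bar
is multiplicative on stationary insertions. It fixes $\tau_0(\gamma\omega)$, and
it preserves degrees by the homogeneity of $\K$
\cite[Theorem 3 and Section 7]{PP2}. The virtual dimensions then give, in both
theories,
\begin{equation}\label{degree}
v_0(a)\in\Fock^{\deg a},\qquad v_1(a)\in\Fock^{\deg a-1}.
\end{equation}

Let $\sigma$ be a nonzero holomorphic $2$-form on $S$, and put
$H=\sigma+\overline\sigma$. Let $L$ be cup product on $S^{[d]}$ with
$\pi_*(H\cdot\ch_2(\CO_{\mathcal Z}))$. The Nakajima classes with underlying
partition $\mu$ span a copy of $H^*(S^{\ell(\mu)})^{\mathrm{Aut}(\mu)}$, centered
in degree $d$. On it $L$ acts as multiplication by $\sum_i\mu_iH_i$ \cite{Lehn}.
Since $H^2\neq0$, multiplication by $H$ satisfies hard Lefschetz on $H^*(S)$.
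Taking tensor products of $\mathfrak{sl}_2$-representations, we see that
\begin{equation}\label{HL}
L^{2j}:\Fock^{d-j}\to\Fock^{d+j}\quad\text{is an isomorphism for all }j\ge0.
\end{equation}

\begin{lemma}\label{lem:Mumford}
For $i=0,1$ we have $v_i(\tau_0(H\omega)\,a)=L\,v_i(a)$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be a moduli space over which $a$, or a term of $\overline a$, is
integrated. Intersect its universal one-cycle with the fiber $S\times0$ and with
the relative divisor. This gives two families $\Gamma_0,\Gamma_\infty$ of
zero-cycles on $S$ parametrized by $\mathcal M$. Inserting $\tau_0(H\omega)$
multiplies the integrand by $\Gamma_0^*H$. (For maps, the corrections to the
$\psi$-classes from forgetting the new marking vanish, because $\omega^2=0$.)
Applying $L$ multiplies the integrand by $\Gamma_\infty^*H$.

At each point of $\mathcal M$ the two zero-cycles are rationally equivalent on
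$S$, because the two fibers are joined by a chain of copies of $S\times\p^1$.
Mumford's theorem \cite[Proposition 10.24]{Voi} says that a family of rationally
trivial zero-cycles over a smooth projective variety $T$ pulls $\sigma$ back to
zero. So $\Gamma_0^*H=\Gamma_\infty^*H$ on every such $T$ mapping to $\mathcal M$.
The ordinary and reduced virtual classes are rational combinations of
pushforwards of classes $[T]$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:cap}
The vector $v_1(a)$ matches for all stationary $a$.
\end{prop}

\begin{proof}
Allow coefficients in $\kk$. By (R4) and Lemma~\ref{lem:cap}, $v_0$ is a
$\kk$-linear surjection onto $H^*(S^{[d]})\otimes\kk$. Let
$\mathrm{err}(a)\in H^*(S^{[d]})\otimes\CE$ be the error of $v_1(a)$. Apply (R3) to
$\p^1\rightsquigarrow\p^1\cup\p^1$, with insertions $a$ and $a'$ on the two sides.
Proposition~\ref{prop:abs} gives
\[
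\langle\mathrm{err}(a),v_0(a')\rangle+\langle v_0(a),\mathrm{err}(a')\rangle=0.
\]
So $v_0(a)=0$ implies $\mathrm{err}(a)=0$. Hence $\mathrm{err}=\Phi\circ v_0$ for a
$\kk$-linear map $\Phi$. By \eqref{degree}, $\Phi$ lowers the degree by one. By
Lemma~\ref{lem:Mumford}, it commutes with $L$.

Let $x\in\Fock^{d-j}$ be primitive, so that $L^{2j+1}x=0$. Then $\Phi x$ has degree
$d-j-1$ and is killed by $L^{2j+2}$. By \eqref{HL}, $\Phi x=0$. The primitive
classes generate the cohomology under $L$, so $\Phi=0$.
\end{proof}

\subsection{Step 5: Proof of Theorem~\ref{thm:K3}}
We show that $\mathbf Z=Z_{(0,d)}+\epsilon Z^{\red}_{(\beta,d)}$ matches for every
$(C,y)$. By (R4) and Proposition~\ref{prop:cap}, the cap vectors
$v(a)=v_0(a)+\epsilon v_1(a)$ match. By Lemma~\ref{lem:cap} there are stationary
$a_i$ such that the $v(a_i)$ form a basis of
$H^*(S^{[d]})\otimes\kk[\epsilon]/\epsilon^2$.

Suppose first that $C=\p^1$. Degenerate $\p^1$ to $C$ with a rational tail at each
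$y_j$. By (R3),
\[
\mathbf Z^{(S\times C,S_y)}\big(v(a_{i_1}),\dots,v(a_{i_N})\,\big|\,a\big)
=(-1)^{dN}\,\mathbf Z^{S\times\p^1}(a\,a_{i_1}\cdots a_{i_N}).
\]
The right side matches, since
$\mathbf Z^{S\times\p^1}(a')=\langle v(a'),v(1)\rangle$ for every stationary $a'$.
So the left side, a multilinear form in the boundary conditions, matches on a
basis defined over $\kk[\epsilon]/\epsilon^2$. It therefore matches for all
boundary conditions.

If $C$ has genus $g>0$, degenerate it to two copies of $\p^1$ meeting in $g+1$
points. Then (R3) expresses $\mathbf Z$ through the genus zero case. The
coefficient of $\epsilon$ is the statement of the theorem. \qed

\end{document}
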